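\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}{\operatorname{span}}

\title{Constant-Degree Lossless Expanders from Scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof that explicit constant-degree onesided lossless expanders exist for every constant imbalance. Earlier proofs build on a previously constructed family of expanders, and the shortest ones use high-dimensional expanders or unbalanced Ramanujan graphs. Ours is self-contained: it needs Parseval's identity, the Cauchy--Schwarz inequality and a union bound.

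  We cut the lines of a few fixed slopes in the ``plane'' $\bF_p^m\times\bF_p^m$ into blocks of $p^2$ points, and attach the same constant-sized graph to every block. The degree matches that of Golowich's construction, and expansion is guaranteed for somewhat larger sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We give an elementary construction of onesided lossless expanders of constant degree. In such a graph, every small set of left vertices has almost as many neighbors as it has edges. This is the property behind the expander codes of Sipser and Spielman \cite{SS96}, and it has further uses in routing, data structures and proof complexity (see \cite{CRVW02}). Random graphs have it, but even a nearly optimal spectral gap does not imply it \cite{Kah95}.

The first explicit construction is due to Capalbo, Reingold, Vadhan, and Wigderson \cite{CRVW02}, who combined three randomness conductors by a zigzag product. Golowich \cite{Gol24} and, independently, Cohen, Roth, and Ta-Shma \cite{CRT23} found much shorter proofs, which are the simplest that we know of. Both place copies of a small gadget on a large base graph taken from the literature. In \cite{CRT23} the base graph comes from a hyper-regular high-dimensional expander, and in \cite{Gol24} from a Ramanujan complex, a coset complex, or an unbalanced (near-)Ramanujan graph. Kopparty, Ron-Zewi, and Saraf \cite{KRS23} replaced such ingredients by ordinary spectral expanders, for the weaker goal of unique-neighbor expansion. More recent work obtains twosided lossless expanders from Ramanujan cubical complexes \cite{HLMRZ25,AIRT26}. We consider only the onesided notion.

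\begin{definition}
  Let $G$ be a bipartite graph with left vertex set $L(G)$, right vertex set $R(G)$ and left-degree $D$. We call $G$ a \textbf{$(\mu,\epsilon)$-lossless expander} if each set $S$ of at most $\mu|L(G)|$ left vertices has at least $(1-\epsilon)D|S|$ neighbors.
\end{definition}

We prove the following form of the theorem of \cite{CRVW02}. Its first assertion is the main theorem of \cite{Gol24}.

\begin{theorem}
  \label{thm:main}
  Given $0<\epsilon\leq 1$ and a nonempty open interval $(\beta_1,\beta_2)\subseteq\bR_+$, there are $D\in\bN$, $\mu>0$, and an infinite explicit family of $(\mu,\epsilon)$-lossless expanders $G$ of left-degree $D$ that satisfy $\beta_1<|R(G)|/|L(G)|<\beta_2$.

  Moreover, the family is strongly explicit, and with $b=\min\{1,\beta_2/2\}$ and $\ell=\log(2/(\epsilon b))$ we can take $D=O(\ell/\epsilon^2)$ and $\mu=\Omega(\epsilon^8b^2/\ell^2)$.
\end{theorem}

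The construction partitions the left vertices into constant-sized blocks in $k\approx 3/\epsilon$ different ways, and gives every block its own copy of a small lossless expander. This is the routed product of \cite{AC02,AD23}. A set $S$ expands well within each block that it meets sparsely, so the task is to show that a typical point of $S$ lies in few densely occupied blocks. This plan, and the idea of carrying it out with a spectral bound on pairs of blocks, come from \cite{Gol24}; see also \cite{CRT23}. We simplify the proof in two places.

First, we remove the imported base graph. All that is needed is a collection of $k$ partitions, any two of which are nearly independent. We write these down directly, one for each of $k$ slopes in a plane. After a change of coordinates any two slopes become the two axes, so a single short Fourier calculation handles every pair (Proposition~\ref{prop:partitions}). A reader who prefers to quote the existence of ordinary expanders can skip even this calculation (Remark~\ref{remark:anyexpander}).

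Second, we shorten the counting. The analysis in \cite{Gol24} passes to the nonlazy square of the base graph, groups vertices by their number of dense blocks, and compares the sizes of the groups. We replace these steps by one use of the inequality $c\leq 1+\binom{c}{2}$. The resulting cutoff $\mu$ is also larger (Remark~\ref{remark:parameters}).

\begin{remark}
  The Fourier calculation adapts a classical argument. Expanders built from shears and translations of a plane are due to Margulis \cite{Mar73}, and Gabber and Galil \cite{GG81} analyzed them by following the action of the shears on frequencies. Sorting frequencies by their first nonzero coefficient is the valuation argument used for relative property~(T) over polynomial rings by Shalom \cite{Sha99} and Kassabov \cite{Kas07}, following Burger \cite{Bur91}. Shears over truncated polynomial rings also underlie the coset complexes of \cite{KO18}. Our observation is that, over a large constant-sized field, this argument directly gives the many nearly independent partitions that lossless expansion requires.
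\end{remark}

\section{Preliminaries}
\label{sec:prelim}
This section fixes notation and proves the two facts on which the construction rests. We write $[k]=\{1,\dots,k\}$, and $N_G(S)$ for the neighborhood of a set $S$ in a graph $G$.

\begin{definition}
  A family of graphs is \textbf{explicit} if, given $n$, one can output an $n$-vertex member in time $\poly(n)$ whenever there is one. It is \textbf{strongly explicit} if the neighbors of a given vertex of that member can be listed in time $\poly(\log n)$.
\end{definition}

The large component of our construction is a system of partitions with the following property.

\begin{definition}
  Partitions $\cP_1,\dots,\cP_k$ of a finite set $L$ are \textbf{$\lambda$-mixing} if
  \begin{equation*}
    |A\cap A'|\leq\frac{|A||A'|}{|L|}+\lambda\sqrt{|A||A'|}
  \end{equation*}
  whenever $A$ is a union of blocks of $\cP_i$, $A'$ is a union of blocks of $\cP_j$, and $i\neq j$.
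\end{definition}

Let $p\geq k$ be a prime, let $m\geq 2$, and put $L=\bF_p^m\times\bF_p^m$. The shift on $\bF_p^m$ and its transpose are
\begin{equation*}
  \sigma g=(0,g_1,\dots,g_{m-1}),\qquad \sigma^\top u=(u_2,\dots,u_m,0).
\end{equation*}
With $e_1,e_2$ the first two standard basis vectors, define the two-dimensional subspace
\begin{equation*}
  W(g)=\begin{cases}
    \spn\{e_1,\sigma g\}&\text{if }\sigma g\neq 0,\\
    \spn\{e_1,e_2\}&\text{if }\sigma g=0.
  \end{cases}
\end{equation*}
For a slope $i\in[k]$, the ``lines'' $\{(x,ix+g):x\in\bF_p^m\}$ with $g\in\bF_p^m$ partition $L$. We obtain $\cP_i$ by cutting the line with intercept $g$ into blocks according to the coset of $x$ modulo $W(g)$. Every block has $p^2$ points.

\begin{proposition}
  \label{prop:partitions}
  The partitions $\cP_1,\dots,\cP_k$ are $(2/\sqrt{p})$-mixing.
\end{proposition}
\begin{proof}
  Fix $i\neq j$, and let $A$ and $A'$ be unions of blocks of $\cP_i$ and $\cP_j$ respectively. Describe a point $(x,y)\in L$ by its two intercepts $f=y-jx$ and $g=y-ix$. Since $f-g=(i-j)x$, this change of coordinates is invertible, and the blocks of $\cP_i$ and $\cP_j$ through $(f,g)$ become
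  \begin{equation*}
    (f+W(g))\times\{g\}\qquad\text{and}\qquad\{f\}\times(g+W(f)).
  \end{equation*}
  With $\omega$ a primitive complex $p$th root of unity, put $\widehat{A}(u,w)=|L|^{-1/2}\sum_{(f,g)\in A}\omega^{u\cdot f+w\cdot g}$ for $u,w\in\bF_p^m$, and define $\widehat{A'}$ likewise. The set $A$ is preserved by the translation $(f,g)\mapsto(f+e_1,g)$ and by the shears $(f,g)\mapsto(f+t\sigma g,g)$. Therefore
  \begin{equation}
    \label{eq:invariance}
    \widehat{A}(u,w)=0\ \text{ if }u_1\neq 0,
    \qquad\text{and}\qquad
    \widehat{A}(u,w)=\widehat{A}(u,w+t\sigma^\top u)\ \text{ for all }t\in\bF_p.
  \end{equation}

  Let $\nu(u)$ be the position of the first nonzero entry of $u$, with $\nu(0)=\infty$. The nonzero frequencies are covered by the two sets
  \begin{equation*}
    F=\{(u,w)\neq(0,0):\nu(u)\leq\nu(w)\},\qquad F'=\{(u,w)\neq(0,0):\nu(w)\leq\nu(u)\}.
  \end{equation*}
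  Suppose that $(u,w)\in F$ and $u_1=0$, so that $s=\nu(u)$ lies in $\{2,\dots,m\}$ and $w_{s-1}=0$. Entry $s-1$ of $w+t\sigma^\top u$ is then $tu_s$. Thus the frequency $(u,w+t\sigma^\top u)$ determines $t$, and hence $w$, so different triples $(u,w,t)$ of this kind give different frequencies. By \eqref{eq:invariance} and Parseval's identity,
  \begin{equation*}
    p\sum_{F}|\widehat{A}|^2\leq\sum_{u,w}|\widehat{A}(u,w)|^2=|A|.
  \end{equation*}
  Exchanging the two coordinates gives $p\sum_{F'}|\widehat{A'}|^2\leq|A'|$. Finally, by Parseval's identity and Cauchy--Schwarz,
  \begin{equation*}
    |A\cap A'|
    \leq\frac{|A||A'|}{|L|}+\sum_{F}|\widehat{A}||\widehat{A'}|+\sum_{F'}|\widehat{A}||\widehat{A'}|
    \leq\frac{|A||A'|}{|L|}+2\sqrt{\frac{|A||A'|}{p}}.\qedhere
  \end{equation*}
\end{proof}

The small component is a random graph. The next proposition is standard, and we include its proof to keep the paper self-contained.

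\begin{proposition}
  \label{prop:gadget}
  Let $k,r,B,M$ be positive integers with $2^r\geq 30kB/M$. There is a bipartite graph $G_0$ with $B$ left vertices, $krM$ right vertices and left-degree $kr$, in which every set $T$ of at most $M/(6k)$ left vertices has at least $(k-1)r|T|$ neighbors.
\end{proposition}
\begin{proof}
  Split the right vertices into $kr$ groups of size $M$, and join each left vertex to one independent uniform vertex of each group. Reveal the $krt$ edges of a set $T$ of size $t$ one at a time. Whatever came before, an edge hits the right endpoint of an earlier edge with probability at most $t/M$. If $T$ has too few neighbors, then this happens for at least $rt$ edges. So for $1\leq t\leq M/(6k)$, the probability that some set of size $t$ has too few neighbors is at most
  \begin{equation*}
    \binom{B}{t}\binom{krt}{rt}\left(\frac{t}{M}\right)^{rt}
    \leq\left(\frac{e^2kB}{M}\left(\frac{ekt}{M}\right)^{r-1}\right)^{t}
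    \leq\left(\frac{e^2}{15}\right)^t<2^{-t},
  \end{equation*}
  where we used $\binom{n}{a}\leq(en/a)^a$ and $ekt/M\leq 1/2$. These probabilities sum to less than $1$.
\end{proof}

\section{Construction}
\label{sec:construction}
We now assemble the graphs of Theorem~\ref{thm:main}. Their expansion is proved in Section~\ref{sec:proof}.

\subsection{General framework}
Take partitions $\cP_1,\dots,\cP_k$ of a set $L$ into blocks of size $B$, and a gadget $G_0$ as in Proposition~\ref{prop:gadget}. The graph $G$ has left vertex set $L$. For every $i\in[k]$ and every block of $\cP_i$, it contains a copy of $G_0$ whose left vertices are the points of the block, in any order, and whose right vertices belong to no other copy.

\begin{claim}
  \label{claim:basic}
  The graph $G$ has left-degree $D=k^2r$, and $|R(G)|/|L(G)|=DM/B$.
\end{claim}
\begin{proof}
  A point lies in $k$ blocks and receives $kr$ edges from each. There are $k|L|/B$ copies of $G_0$, each with $krM$ right vertices.
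\end{proof}

\subsection{Choosing the parameters}
\label{sec:parameters}
Given $\epsilon$ and $(\beta_1,\beta_2)$, recall that $b=\min\{1,\beta_2/2\}$. We choose constants in the following order.
\begin{itemize}
\item Let $k=\lceil 3/\epsilon\rceil$, let $r$ be the least positive integer with $2^r\geq 30k^3r/b$, and let $D=k^2r$.
\item Let $\alpha=b/(6kD)$ and $\mu=\alpha^2/k^2$.
\item Let $B=p^2$ and $\lambda=2/\sqrt{p}$, where the prime $p\geq k$ is so large that $\lambda\leq\alpha/k^2$ and that some integer $M$ satisfies $\max\{\beta_1,b\}<DM/B<\beta_2$.
\end{itemize}
Since $M/B>b/D$, we have $30kB/M\leq 2^r$ and $\alpha B\leq M/(6k)$. Proposition~\ref{prop:gadget} therefore gives a gadget $G_0$ with
\begin{equation}
  \label{eq:gadget}
  |N_{G_0}(T)|\geq(k-1)r|T|\qquad\text{for all }T\subseteq L(G_0)\text{ with }|T|\leq\alpha B.
\end{equation}
Our family has one graph $G$ for each $m\geq 2$, built from this $G_0$ and the partitions of $\bF_p^m\times\bF_p^m$ in Proposition~\ref{prop:partitions}.

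\begin{claim}
  \label{claim:explicit}
  The family is explicit, and indeed strongly explicit.
\end{claim}
\begin{proof}
  The gadget does not depend on $m$, so exhaustive search finds it in constant time. The number of vertices, $p^{2m-2}(p^2+DM)$, determines $m$. For a point $(x,y)$ and a slope $i$, put $g=y-ix$, and let $s=\nu(\sigma g)$, or $s=2$ if $\sigma g=0$. On the coset $x+W(g)$, entries $1$ and $s$ take each pair of values exactly once. So we may use $(x_1,x_s)$ as the position of the point in its block, and name the block by $i$, $g$ and the other $m-2$ entries of the coset element in which these two entries vanish. Converting a point to its block name and position, or back, takes $O(m)$ field operations.
\end{proof}

\section{Proof of lossless expansion}
\label{sec:proof}
By Claims~\ref{claim:basic} and~\ref{claim:explicit}, our graphs have the degree, imbalance and explicitness required in Theorem~\ref{thm:main}. It remains to check that they expand.

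\begin{proposition}
  \label{prop:expansion}
  Every graph $G$ in the family of Section~\ref{sec:parameters} is a $(\mu,\epsilon)$-lossless expander.
\end{proposition}
\begin{proof}
  Let $S\subseteq L$ with $|S|\leq\mu|L|$. Call a block \emph{heavy} if it contains more than $\alpha B$ points of $S$, and let $H_i\subseteq L$ be the union of the heavy blocks of $\cP_i$. Then $|H_i|\leq|S|/\alpha$. As the partitions are $\lambda$-mixing, for $i\neq j$ we have
  \begin{equation*}
    |H_i\cap H_j|\leq\left(\frac{\mu}{\alpha^2}+\frac{\lambda}{\alpha}\right)|S|\leq\frac{2|S|}{k^2}.
  \end{equation*}
  A point that lies in $c$ of the sets $H_i$ lies in $\binom{c}{2}$ of their pairwise intersections. Summing $c\leq 1+\binom{c}{2}$ over the points of $S$ gives
  \begin{equation*}
    \sum_{i}|S\cap H_i|\leq|S|+\sum_{i<j}|H_i\cap H_j|\leq 2|S|.
  \end{equation*}
  Now apply \eqref{eq:gadget} in every block that is not heavy. Different copies of $G_0$ share no right vertices, so
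  \begin{equation*}
    |N_G(S)|\geq(k-1)r\sum_i|S\setminus H_i|\geq(k-1)(k-2)r|S|\geq\left(1-\frac{3}{k}\right)D|S|\geq(1-\epsilon)D|S|.\qedhere
  \end{equation*}
\end{proof}

Finally, $k=O(1/\epsilon)$ and $r=O(\log(k/b))=O(\ell)$. Hence $D=k^2r=O(\ell/\epsilon^2)$ and $\mu=b^2/(36k^8r^2)=\Omega(\epsilon^8b^2/\ell^2)$, which completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
  \label{remark:anyexpander}
  The analysis needs only that $\lambda$ is small and $B$ is large, and any spectral expander also supplies such partitions. Let $\pi_1,\dots,\pi_d$ be permutations of a finite set $U$, and suppose that the averaging operator $Q\phi=\frac1d\sum_a\phi\circ\pi_a$ has norm at most $\theta$ on functions of mean zero. Put $L=U\times[d]^k$, and let the blocks of $\cP_i$ be the fibers of the map $(v,a_1,\dots,a_k)\mapsto\pi_{a_i}(v)$. They have size $B=d^k$. If $A$ and $A'$ are the preimages of $T,T'\subseteq U$ under two different maps, then
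  \begin{equation*}
    |A\cap A'|=B\langle Q\mathbf{1}_T,Q\mathbf{1}_{T'}\rangle
    \leq B\left(\frac{|T||T'|}{|U|}+\theta^2\sqrt{|T||T'|}\right)
    =\frac{|A||A'|}{|L|}+\theta^2\sqrt{|A||A'|}.
  \end{equation*}
  So these partitions are $\theta^2$-mixing, and taking a power of the expander makes $\theta$ small and $B$ large. If the expander is a Cayley graph of a group $U$ and every block is ordered by $(a_1,\dots,a_k)$, then $U$ acts freely on $G$ with a bounded number of orbits, as in \cite{CRVW02,Gol24}.
\end{remark}

\begin{remark}
  \label{remark:parameters}
  For $\beta_2<1/2$, the bounds compare as follows. The first two rows are as reported in \cite{Gol24}.
  \begin{center}
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{l|ll}
      & degree $D$ & cutoff $\mu$\\
      \hline
      \cite{CRVW02} & $O(\ell^2/\epsilon^3)$ & $\Omega(\epsilon^4\beta_2/\ell^2)$\\
      \cite{Gol24} & $O(\ell/\epsilon^2)$ & $\Omega(\epsilon^{10}\beta_2^2/\ell^2)$\\
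      Theorem~\ref{thm:main} & $O(\ell/\epsilon^2)$ & $\Omega(\epsilon^{8}\beta_2^2/\ell^2)$
    \end{tabular}
  \end{center}
  Thus we keep the degree bound of \cite{Gol24} and gain a factor of $1/\epsilon^2$ in the cutoff. The cutoff of \cite{CRVW02} remains the largest of the three.
\end{remark}

\end{document}
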